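\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\title[Expanding and contracting initial data]{Expanding and contracting initial data\\ and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the path components of the space of initial data sets that satisfy the strict dominant energy condition on a closed manifold of dimension $n\geq 5$. We prove that expanding data can be joined to contracting data if and only if the manifold carries a metric of positive scalar curvature. We also show that the concordance classes of such metrics on a suitable hypersurface inject into the set of components, so that every spin manifold of dimension $4j\geq 8$ has infinitely many. The two main theorems require no spin or orientability assumption and no upper bound on the dimension. The proofs combine the Jang equation with an iterated form of the Gromov--Lawson doubling, performed along a path of metrics.
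\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M^n$ be a closed connected manifold, $n\geq 3$. An initial data set on $M$ is a pair $(g,k)$, where $g$ is a Riemannian metric and $k$ is a symmetric $2$-tensor. Its \emph{energy density} and \emph{momentum density} are
\[
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\Div k-d\tr k .
\]
Our object of study is the space $\I=\I(M)$ of those pairs that satisfy the strict dominant energy condition $\mu>|J|$.

This space is never empty. For any metric $g$ and any large constant $c$, it contains $(g,cg)$ and $(g,-cg)$, which are known as \emph{big bang} and \emph{big crunch} data. Since the space of metrics is convex, all big bang data lie in one path component, and so do all big crunch data. Two basic questions arise. For which $M$ do these two components coincide? And what other components are there?

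If $R_g>0$, the segment $c\mapsto(g,cg)$ lies entirely in $\I$, so the two components coincide. Gl\"ockle \cite{Glo24,Glo21} proved that they are distinct when positive scalar curvature is obstructed by the $\alpha$-invariant or by enlargeability. This answers the first question for orientable $3$-manifolds. In higher dimensions these obstructions are far from complete, and the question was left open. Our first theorem settles it for every $n\geq5$.

\begin{thm}\label{thm:A}
Let $M^n$ be a closed connected manifold with $n\geq5$. The following are equivalent:
\begin{enumerate}
\item[i)] $M$ admits a metric of positive scalar curvature;
\item[ii)] big bang and big crunch data lie in the same path component of $\I$;
\item[iii)] some path in $\I$ joins a data set with $\tr k>0$ to one with $\tr k<0$.
\end{enumerate}
\end{thm}

If the path in iii) consisted of consecutive slices of one spacetime, a maximal slice could be found between its endpoints \cite{Ger83}, and i) would follow. A general path in $\I$ does not arise in this way.

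We turn to the second question. Fix a handle decomposition of $M$, let $U$ be the union of the handles of index at most two, and set $N=\p U$. For $n\geq5$, the hypersurface $N$ admits metrics of positive scalar curvature by the surgery theorem \cite{GL80b,SY79}. To each such metric $\g$ we associate, in Section \ref{subs:necks}, a component $\mathcal C(\g)$ of $\I$. It is represented by data that contract on $U$ and expand on the complement, the transition taking place along a long cylinder over $(N,\g)$. Recall that $\g_0$ and $\g_1$ are \emph{concordant} if $N\times[0,1]$ has a metric of positive scalar curvature that equals $\g_i+dz^2$ near $N\times\{i\}$.

\begin{thm}\label{thm:B}
Let $M^n$ be a closed connected manifold with $n\geq5$, and let $\g_0,\g_1$ be metrics of positive scalar curvature on $N$. Then $\mathcal C(\g_0)=\mathcal C(\g_1)$ if and only if $\g_0$ and $\g_1$ are concordant.
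\end{thm}

For $n\geq6$, Stolz's group $R_n$, associated with the fundamental group and the first two Stiefel--Whitney classes of $M$, acts freely and transitively on these concordance classes \cite{Sto98}. Thus $\pi_0(\I)$ contains a copy of $R_n$.

\subsection{Earlier work on spaces of initial data}\label{subs:earlier}

Marques \cite{Mar12} deduced the path-connectedness of spaces of maximal, asymptotically flat data on $\R^3$ from his theorem on metrics of positive scalar curvature. On closed manifolds, the results closest to ours are the following:
\begin{itemize}
\item Gl\"ockle \cite{Glo24} defined a map from the suspension of the space of positive scalar curvature metrics to $\I$. Using the Dirac--Witten operator, he found non-trivial higher homotopy groups of $\I$, and separated big bang from big crunch data when $M$ is spin and $\alpha(M)\neq0$;
\item Gl\"ockle \cite{Glo21} extended the latter result to enlargeable manifolds;
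\item Ammann and Gl\"ockle \cite{AG23} studied the non-strict energy condition;
\item Gicquaud and Gl\"ockle \cite{GG26} recently brought these methods to bear on spaces of vacuum data.
\end{itemize}
These obstructions come from index theory. Theorem \ref{thm:A} also applies to manifolds with no spin cover, and to Schick's examples \cite{Sch98}, whose index obstructions vanish. Data that expand on one side of a neck and contract on the other appear, for a different purpose, in the work of Chru\'sciel, Isenberg and Pollack \cite{CIP05}.

\subsection{Related results for manifolds with boundary}\label{subs:boundary}

Gromov and Lawson \cite{GL80a} showed that a manifold of positive scalar curvature with mean-convex boundary has a double of positive scalar curvature. Carlotto and Li \cite{CL19} combined this construction with conformal deformations by Robin eigenfunctions to study \emph{paths} of metrics, converting a problem with boundary into a closed one. That is the idea we build on. The converse of the doubling theorem is studied in \cite{RW23,Fre26}, and gluing in the conformal setting in \cite{AB02}.

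We also need to find domains that can be doubled. Chen \cite[Proposition 1.11]{Che26} exhausts complete manifolds of positive scalar curvature by domains that carry positive scalar curvature with minimal boundary, and our Proposition \ref{pro:barrier} is a statement of the same kind. Its proof uses Gromov's $\mu$-bubbles \cite{Gro23} and his smoothing of singular mean-convex sets \cite{Gro14}; see also Bi and Zhu \cite{BZ26}.

\subsection{Outline of the proofs}\label{subs:outline}

Set $m=n/(n-1)$. An umbilic data set $(g,\frac{h}{n-1}g)$ has $2\mu=R_g+mh^2$ and $J=-dh$. We call the pair $(g,h)$ \emph{admissible} if this data set lies in $\I$, that is, if
\begin{equation}\label{eq:adm}
R_g+mh^2-2|dh|>0 .
\end{equation}
In Section \ref{sec:jang} we use the Jang equation to turn a path in $\I$ into a path $(g_t,h_t)$ of admissible pairs. Each $g_t$ has positive scalar curvature near $\{h_t=0\}$. In the situation of Theorem \ref{thm:A}, these zero sets sweep across $M$.

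In Section \ref{sec:barriers} we enclose $\{h_t=0\}$ in a smooth band that is conformal to one with positive scalar curvature and mean-convex boundary. This is done in every dimension. Singular minimizers occur in the argument, but they are used only through comparison inequalities.

The band can be doubled along either of its two sides. In Section \ref{sec:fold} we double it alternately along one side and the other, a large number of times, and advance the parameter $t$ slightly on each copy. The result is a manifold of positive scalar curvature, folded like an accordion inside $M\times\R$. It is bordant over $M$ to $M$ itself in the case of Theorem \ref{thm:A}, and to $N\times[0,1]$ in the case of Theorem \ref{thm:B}. Surgery then completes both proofs, in Section \ref{sec:proofs}.

\subsection{Applications and perspectives}\label{subs:appl}

We record two consequences.

\begin{cor}\label{cor:spin}
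If $M$ is spin and $n=4j\geq8$, then $\I(M)$ has infinitely many path components. In particular, the suspension map of \cite{Glo24} is not a weak homotopy equivalence, even for $M=S^8$.
\end{cor}

\begin{cor}\label{cor:lambda}
Let $n\geq5$ and $\Lambda>0$. If $M$ admits no metric of positive scalar curvature, then the space of solutions of the vacuum constraint equations with cosmological constant $\Lambda$, namely $\mu=\Lambda$ and $J=0$, is not path-connected.
\end{cor}

The strict inequality $\mu>|J|$ cannot be relaxed in Theorem \ref{thm:A}, as the data $(g,cg)$ on a flat torus show. We do not decide the case $n=4$, where only the final surgery step fails. Nor do we prove that every component of $\I$ has the form $\mathcal C(\g)$.

\subsection{Notation and conventions}\label{subs:notation}

\begin{itemize}
\item Metrics and tensors are smooth, and spaces of them carry the $C^\infty$ topology.
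\item A \emph{domain} is a compact smooth submanifold of codimension zero. It may be disconnected, empty, or equal to $M$.
\item The mean curvature $H$ is the divergence of the outward unit normal $\nu$.
\item We write $P(E)$ for the perimeter of a set and $\p^*E$ for its reduced boundary.
\item We set $a=4(n-1)/(n-2)$, so that $2-4/a=m$. For a compact Riemannian $n$-manifold $B$, the quadratic form of the conformal Laplacian is
\[
Q_B(\phi)=\int_B\big(a|\nabla\phi|^2+R\phi^2\big)+2\int_{\p B}H\phi^2 .
\]
A quadratic form is \emph{coercive} if it is bounded below by a positive multiple of $\|\phi\|^2_{H^1}$.
\end{itemize}

\section{Reduction to umbilic data}\label{sec:jang}

To $(g,k)\in\I$ we associate the positive numbers
\[
\e=\min(\mu-|J|),\qquad K=\e^{-1/2}\big(1+\max|\tr k|\big),
\]
which depend continuously on the data. We call $(g,k)$ \emph{slow} if $4(K+1)\max|\nabla\tr k|<\e$.

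\begin{prop}\label{pro:jang}
Let $(g_t,k_t)$, $t\in[0,1]$, be a path in $\I$.
\begin{enumerate}
\item[i)] If $\tr k_0>0>\tr k_1$, there is a path of admissible pairs $(\tilde g_t,h_t)$ with $h_0>0>h_1$.
\item[ii)] If both endpoints are slow, there is a path of admissible pairs from $(g_0,K_0\tr k_0)$ to $(g_1,K_1\tr k_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat one data set $(g,k)$, following Schoen and Yau \cite{SY81}. For $f\in C^\infty(M)$, put $W=(1+|\nabla f|^2)^{1/2}$ and $\hat g=g+df\otimes df$. Given $\tau>0$ and $\sigma\in[0,1]$, consider the equation
\begin{equation}\label{eq:jang}
\theta:=-\Div\Big(\frac{\nabla f}{W}\Big)+\hat g^{ij}k_{ij}=\sigma\tr k-\tau f .
\end{equation}
The maximum principle, applied to $f$ and to $|\nabla f|^2$, bounds $\tau|f|$ and $\tau|\nabla f|$. The linearization is invertible because $\tau>0$. The continuity method therefore gives a unique smooth solution, which depends continuously on $(g,k,\sigma)$; cf. \cite[Section 4]{SY81} and \cite{Eic13}. For $\sigma=1$ the solution is $f=0$.

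The function $\theta$ is the null expansion of the graph of $f$ in the data set $(M\times\R,g+dz^2,k)$, with respect to the upward normal $\nu$. Under a normal variation with speed $\phi>0$, it changes according to \cite{AMS08,EHLS16}
\[
\phi^{-1}\dot\theta=\tfrac12\hat R-\mu-J(\nu)-\tfrac12|\mathrm{II}+k^\top|^2+\widehat{\Div}\,Y-|Y|^2+\theta\tr k-\tfrac12\theta^2 ,
\]
where $Y=k(\nu,\cdot)^\top-\hat\nabla\log\phi$. Vertical translations preserve $\theta$, and $\p_z=W^{-1}\nu+\hat\nabla f$. Hence, for $\phi=W^{-1}$,
\[
\phi^{-1}\dot\theta=-W^{-1}\langle\nabla f,\nabla\theta\rangle\geq-\sigma|\nabla\tr k| .
\]
Put $\varsigma=\tau+\sigma\max|\nabla\tr k|$. Since $2|\theta\tr k|\leq\e+K^2\theta^2$ and $|\hat\nabla f|\leq1$, we obtain
\begin{equation}\label{eq:SY}
\hat R+K^2\theta^2+2\,\widehat{\Div}\,Y-2|Y|^2\geq\e-2\varsigma,\qquad|\hat\nabla\theta|\leq\varsigma .
\end{equation}
Integration by parts shows that $-2\hat\Delta+\hat R+K^2\theta^2$ has first eigenvalue at least $\e-2\varsigma$. Its positive normalized eigenfunction $u$ thus satisfies
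\begin{equation}\label{eq:super}
-2\hat\Delta u+(\hat R+K^2\theta^2)u\geq(\e-2\varsigma)u .
\end{equation}

For any positive solution $u$ of \eqref{eq:super}, set
\[
\tilde g=u^{2/(n-1)}\hat g,\qquad h=Ku^{-1/(n-1)}\theta,\qquad \xi=\hat\nabla\log u .
\]
Then $u^{2/(n-1)}R_{\tilde g}=\hat R-2u^{-1}\hat\Delta u+m|\xi|^2$. Using $m-1=1/(n-1)$, we find
\begin{align*}
u^{2/(n-1)}\big(R_{\tilde g}+mh^2-2|dh|_{\tilde g}\big)
&\geq\e-2(K+1)\varsigma+\frac{K^2\theta^2-2K|\theta||\xi|+|\xi|^2}{n-1}\\
&\geq\e-2(K+1)\varsigma .
\end{align*}
So $(\tilde g,h)$ is admissible whenever $2(K+1)\varsigma<\e$.

Now fix $\tau$ with $4(K+1)\tau<\e$ along the whole path. Taking $\sigma=0$ and the first eigenfunction for $u$, we get a path of admissible pairs. If $\tr k>0$, then at a maximum point of $f$ we have $\theta\geq\tr k>0$. This is a minimum point of $\theta=-\tau f$, so $h>0$ everywhere. The case $\tr k<0$ is symmetric, and i) follows.

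At a slow endpoint we may increase $\sigma$ from $0$ to $1$ and remain admissible. For $\sigma=1$ we have $f=0$, $\theta=\tr k$ and $Y=0$, so the constant $1$ solves \eqref{eq:super} by \eqref{eq:SY}. Linear interpolation between $u$ and $1$ then leads to $(g,K\tr k)$. This proves ii).
\end{proof}

\section{Constructing barriers}\label{sec:barriers}

\begin{defi}\label{def:barrier}
A domain $A\subset M$ is an \emph{upper barrier} for $(g,h)$ if there is a domain $C\subset\Int A$ such that:
\begin{enumerate}
\item $\{h\leq0\}\subset\Int C$;
\item $R_g>0$ on $C\cap\{h\geq0\}$;
\item the form $\int_{A\setminus C}(a|\nabla\phi|^2+R\phi^2)+2\int_{\p A}H\phi^2$ is coercive on $H^1(A\setminus C)$.
\end{enumerate}
A \emph{lower barrier} for $(g,h)$ is an upper barrier for $(g,-h)$.
\end{defi}

For fixed $A$ and $C$, the three conditions are open in $(g,h)$. The goal of this section is the following statement.

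\begin{prop}\label{pro:barrier}
Every admissible pair has an upper barrier and a lower barrier.
\end{prop}

Since \eqref{eq:adm} is invariant under $h\mapsto-h$, it suffices to find an upper barrier. We fix an admissible pair $(g,h)$ for the rest of the section.

\subsection{A singular barrier}\label{subs:singular}

Choose a small $s>0$ such that $s$ and $2s$ are regular values of $h$. Let $h_1=\beta_1(h)$, where $\beta_1$ is smooth, vanishes on $(-\infty,3s]$, and satisfies $0\leq\beta_1'\leq1$ and $t-4s\leq\beta_1(t)\leq t$ for $t\geq0$. If $s$ is small enough, then
\begin{equation}\label{eq:h1}
R+mh_1^2-2|dh_1|>0\quad\text{on }\{h\geq0\}.
\end{equation}
Hence $C=\{h\leq s\}$ satisfies conditions (1) and (2). If $C$ is empty we take $A=\emptyset$, so assume it is not.

Let $C'=\{h\leq2s\}$, and let $X$ be a smooth vector field with $|X|\leq1$ and $X=\nu$ on $\p C'$. Choose a smooth $h_0\geq0$, supported in $\{h<3s\}$, with $h_0>|\Div X|$ on $C'$. Let $\Omega$ minimize
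\[
P(E)+\int_E(h_1-h_0)
\]
among all subsets of $M$ of finite perimeter. Since $P(E\cup C')\leq P(E)+\int_{C'\setminus E}\Div X$, we have $C'\subset\Omega$.

We use the standard theory of almost minimizers of perimeter \cite{Mag12}. We may take $\Omega$ closed. Its boundary is smooth, with $H=h_0-h_1$, outside a compact set $\mathcal S$ of zero $(n-1)$-dimensional measure. It satisfies uniform density estimates. Its blow-ups subconverge, locally also in Hausdorff distance, to perimeter minimizers in $\R^n$. A boundary point at which a ball touches $\p\Omega$ from one side is regular.

\begin{lem}\label{lem:inner}
There is $c_0>0$ with the following property. If $\omega$ is a smooth function with $\|\omega-h_1\|_{L^{n-1}(\p\Omega)}\leq c_0$, then for all smooth $\phi$
\[
\int_{\Omega\setminus C}\big(a|\nabla\phi|^2+R\phi^2\big)-2\int_{\p\Omega}\omega\phi^2\geq c_0\int_{\Omega\setminus C}\big(|\nabla\phi|^2+\phi^2\big).
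\]
\end{lem}

\begin{proof}
Let $\psi\geq0$ be Lipschitz. Comparing $\Omega$ with $\Omega\setminus\{\psi>t\}$ and integrating in $t$ gives
\begin{equation}\label{eq:trace}
\int_{\p\Omega}\psi\leq\int_\Omega|\nabla\psi|-\int_\Omega(h_1-h_0)\psi .
\end{equation}
Take $\psi=h_1\phi^2$, and recall that $h_0h_1=0$ and that $h_1$ vanishes near $C$. For any $a'>0$ we get
\[
2\int_{\p\Omega}h_1\phi^2\leq\int_{\Omega\setminus C}\Big(a'|\nabla\phi|^2+\big(2|dh_1|-(2-4/a')h_1^2\big)\phi^2\Big).
\]
With $a'$ slightly less than $a$, inequality \eqref{eq:h1} yields the claim for $\omega=h_1$.

Next, \eqref{eq:trace} and the Sobolev inequality for the $BV$ function $\psi1_\Omega$ bound both $\|\psi\|_{L^{n/(n-1)}(\Omega)}$ and $\|\psi\|_{L^1(\p\Omega)}$ by a constant times $\int_\Omega(|\nabla\psi|+\psi)$. Apply this to $\psi=|\zeta\phi|^q$, where $q=2(n-1)/(n-2)$ and $\zeta$ is a fixed cutoff that vanishes on $C$ and equals $1$ outside $C'$. By H\"older's inequality, $\|\phi\|_{L^q(\p\Omega)}$ is bounded by a constant times $\|\phi\|_{H^1(\Omega\setminus C)}$. The general case now follows from
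\[
\int_{\p\Omega}|\omega-h_1|\phi^2\leq\|\omega-h_1\|_{L^{n-1}(\p\Omega)}\|\phi\|^2_{L^q(\p\Omega)}.\qedhere
\]
\end{proof}

If $\mathcal S$ is empty, then $A=\Omega$ is already an upper barrier, because $H\geq-h_1$. In general we shall find a smooth barrier just outside $\Omega$.

\subsection{The distance from the singular barrier}\label{subs:distance}

Let $d=\dist(\cdot,\Omega)$ and $O=M\setminus\Omega$. We write $\mathcal A$ for the area measure of $\p\Omega$.

\begin{lem}\label{lem:dist}
There is $C_0\geq0$ such that $\Delta d\leq\mathcal A+C_01_O$ on $\{d<1\}$ in the sense of distributions. Moreover, $P(\{d\leq t\})\leq e^{C_0t}P(\Omega)$ for almost every $t\in(0,1)$.
\end{lem}

\begin{proof}
Every point of $\p\Omega$ that is nearest to some point of $O$ is regular. So, up to a null set, $O$ is parametrized by the normal exponential map of the regular part, taken up to the cut time. Since $H$ is bounded, the Riccati equation shows that the Jacobian $\mathcal J$ satisfies $\p_t\mathcal J\leq C_0\mathcal J$. This gives the second assertion. For the first, let $\psi\geq0$ and integrate by parts along each normal segment:
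\[
-\int_O\langle\nabla d,\nabla\psi\rangle=-\int_{\p\Omega}\int\p_t\psi\,\mathcal J\,dt\leq\int_{\p\Omega}\psi+C_0\int_O\psi .\qedhere
\]
\end{proof}

The next inequality reflects the fact that minimizers bound John domains; compare David and Semmes \cite{DS98}.

\begin{lem}\label{lem:hardy}
There are $r_1,C_H>0$ such that every non-negative $\psi\in BV(O)$ that vanishes on $\{d>r_1\}$ satisfies
\[
\int_O\psi\leq C_H\int_O d\,|D\psi| .
\]
\end{lem}

\begin{proof}
We first claim that there is $L_0$ such that, whenever $\varrho=d(x)>0$ is small enough, $x$ can be joined to a point where $d=2\varrho$ by a curve of length at most $L_0\varrho$ along which $d\geq\varrho/L_0$.

If not, rescale around a sequence of counterexamples by $1/\varrho$. In the limit we get a perimeter minimizer $\Omega_\infty\subset\R^n$ at distance $1$ from the origin. Let $O'$ be the component of its complement that contains the origin, and let $v(\rho)=\Vol(O'\cap B_\rho)$. Comparing $\Omega_\infty$ with $\Omega_\infty\cup(O'\cap B_\rho)$ gives $P(O';B_\rho)\leq v'(\rho)$ for almost every $\rho$. The isoperimetric inequality then gives $v(\rho)\geq c\rho^n$. On the other hand, by the density estimates, the $3$-neighborhood of $\p\Omega_\infty$ has volume $O(\rho^{n-1})$ in $B_\rho$. So some curve in $O'$ joins the origin to a point at distance $3$ from $\Omega_\infty$. Transplanting it to the rescaled manifolds gives a contradiction, and proves the claim.

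By the coarea formula it suffices to treat $\psi=1_F$, with $F\subset\{0<d\leq r_1\}$ and $r_1$ small. Let $x$ be a density point of $F$. Concatenating curves given by the claim, join $x$ to a point where $2r_1<d\leq4r_1$. Consider the continuous family of balls that first grows at $x$ from radius $0$ to radius $d(x)/2$, and then continues as $B_{d(y)/2}(y)$, with $y$ moving along the curve. Each of these balls has two properties: $d$ is at least its radius on it, and its dilate by the factor $4L_0^2$ contains $x$.

The first balls are almost filled by $F$, and the last one misses $F$. So one of them, say $B$, is exactly half filled. The relative isoperimetric inequality gives $\int_{\p^*F\cap B}d\geq c\Vol(B)$. The Vitali covering lemma, applied to the dilated balls, completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pro:barrier}}\label{subs:proofbarrier}

We construct a weight for which $\Omega$ is strictly outward minimizing, and then smooth a nearby weighted minimizer.

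\medskip
\emph{Step 1: the weight.} Set $C_*=C_H(\max h_1+2)$. Let $\eta\in(0,1)$, and let $\chi:M\to[0,1]$ be smooth and equal to $1$ near $\mathcal S$. As $\mathcal A(\mathcal S)=0$, we can choose $\eta$ and $\chi$ so that Lemma \ref{lem:inner} applies to
\[
\omega=h_1+3\eta+C_*\chi .
\]
Let $r>0$ be small, and let $E$ be a set of finite perimeter with $\Omega\subset E\subset\{d\leq r\}$. The vector field $(1-\chi)(h_1+2\eta)\,d\,\nabla d$ is smooth on $\{0<d\leq r\}$ and vanishes on $\p\Omega$. The divergence theorem gives
\[
\int_{E\setminus\Omega}(1-\chi)(h_1+2\eta)\leq\int_{\p^*E}(h_1+2\eta)\,d+O(r)\Vol(E\setminus\Omega).
\]
Lemma \ref{lem:hardy}, applied to $\chi1_E$, gives
\[
\int_{E\setminus\Omega}\chi(h_1+2\eta)\leq C_*\int_{\p^*E}\chi\,d+O(r)\Vol(E\setminus\Omega).
\]
Adding the two, we obtain for small $r$
\begin{equation}\label{eq:gain}
\int_{E\setminus\Omega}(h_1+\eta)\leq\int_{\p^*E}(\omega-\eta)\,d .
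\end{equation}

Put $\ell=\max\omega+1$, and choose a constant $b$ with
\[
b\geq C_0\max\omega+2\max|\nabla\omega|+\max|\Delta\omega|,\qquad 2(b-2)\geq\max|R|+4(\ell+1)^2+1 .
\]
On $\{d<2r\}$ define $w=\omega d-bd^2$. Decrease $r$ so that $2r\leq1$, $4br\leq\eta$ and $|\nabla w|\leq\ell$. Then $\omega-2bd>0$, so $w$ is locally semiconcave where $d>0$, and Lemma \ref{lem:dist} gives
\begin{equation}\label{eq:lapw}
\Delta w\leq\omega\mathcal A-b1_O .
\end{equation}
Moreover, $e^w\geq1+(\omega-\eta)d$, while $P(E)\geq P(\Omega)-\int_{E\setminus\Omega}h_1$ by minimality. So \eqref{eq:gain} implies
\begin{equation}\label{eq:strict}
\int_{\p^*E}e^w\geq P(\Omega)+\eta\Vol(E\setminus\Omega)\qquad\text{whenever }\Omega\subset E\subset\{d\leq r\}.
\end{equation}

\medskip
\emph{Step 2: regularizing the weight.} Let $0<\delta\ll r$. Fix a smooth function $\zeta$ that equals $1$ on $\{d\leq\delta/4\}$ and $-1$ on $\{d\geq\delta/2\}$. Choose $\delta'>0$ with $\delta'\|\zeta\|_{C^2}<\delta/2$. By Lemma \ref{lem:mollify}, there is a smooth function $w'$ near $\{\delta/8\leq d\leq r\}$ with
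\[
|w'-w|<\delta',\qquad|\nabla w'|\leq\ell+\tfrac12,\qquad\Delta w'\leq-b+1 .
\]
Let $w_\delta=\min(w,w'+\delta'\zeta)$, extended by $w$ on $\{d\leq\delta/4\}$. This function is smooth on $\{d>\delta/2\}$. It satisfies $|w_\delta-w|\leq\delta$, $|\nabla w_\delta|\leq\ell+1$ and, by \eqref{eq:lapw},
\begin{equation}\label{eq:lapwd}
\Delta w_\delta\leq\omega\mathcal A-(b-2)1_O .
\end{equation}

\medskip
\emph{Step 3: a weighted minimizer.} Let $E_\delta$ minimize
\[
\int_{\p^*E}e^{w_\delta}-\delta\Vol(E)\qquad\text{among sets with }\{d\leq\delta\}\subset E\subset\{d\leq r\}.
\]
Comparison with $\{d\leq t\}$, for a suitable $t\in(\delta,2\delta)$, gives $\int_{\p^*E_\delta}e^w\leq P(\Omega)+O(\delta)$. By \eqref{eq:strict}, $\Vol(E_\delta\setminus\Omega)=O(\delta)$.

Suppose that a point $x$ in the support of $E_\delta$ has $d(x)\geq r/2$. Removing $B_\rho(x)$ from $E_\delta$ is allowed for $\rho\leq r/4$. Together with the isoperimetric inequality, this shows that $v(\rho)=\Vol(E_\delta\cap B_\rho(x))$ satisfies
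\[
v^{(n-1)/n}\leq C_1(v'+\delta v),
\]
with $C_1$ independent of $\delta$. Hence $v(r/4)\geq cr^n$, which is impossible for small $\delta$. We fix $\delta$ so small that no such $x$ exists.

Let $G$ be the open set of points near which $E_\delta$ has full measure. Then $\{d<\delta\}\subset G$ and $\p G\subset\{\delta\leq d\leq r/2\}$. All small outward variations of $E_\delta$ are allowed. Therefore, if a smooth open set lies locally in $G$ and touches $\p G$, then
\[
e^{w_\delta}(H+\p_\nu w_\delta)\geq\delta
\]
at the point of contact. Otherwise, pushing it slightly outward near that point and adding it to $E_\delta$ would decrease the functional, by the divergence theorem.

Up to a positive factor, $H+\p_\nu w_\delta$ is the mean curvature in the metric $e^{2w_\delta/(n-1)}g$, which is smooth near $\p G$. So Lemma \ref{lem:smooth} provides a domain $A\subset G$ with $\{d\leq\delta/2\}\subset\Int A$ and
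\[
H+\p_\nu w_\delta>0\quad\text{on }\p A .
\]

\medskip
\emph{Step 4: coercivity.} We have $w_\delta=0$ on $\Omega$. By the divergence theorem and \eqref{eq:lapwd},
\begin{align*}
2\int_{\p A}H\phi^2&\geq-2\int_{\p A}\phi^2\,\p_\nu w_\delta\\
&\geq-2\int_{\p\Omega}\omega\phi^2+\int_{A\setminus\Omega}\Big(2(b-2)\phi^2-|\nabla\phi|^2-4(\ell+1)^2\phi^2\Big).
\end{align*}
Add $\int_{A\setminus C}(a|\nabla\phi|^2+R\phi^2)$ to both sides. The terms on $\Omega\setminus C$ and $\p\Omega$ are controlled by Lemma \ref{lem:inner}. By the choice of $b$, the terms on $A\setminus\Omega$ add up to at least $\int_{A\setminus\Omega}(|\nabla\phi|^2+\phi^2)$. This is condition (3) of Definition \ref{def:barrier}.\qed

\section{Iterated doubling along a path}\label{sec:fold}

\begin{lem}\label{lem:band}
Let $A^+$ be an upper barrier and $A^-$ a lower barrier for $(g,h)$. Then $B=A^+\cap A^-$ is a domain with $\p B=\p A^+\sqcup\p A^-$, and $Q_B$ is coercive.
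\end{lem}

\begin{proof}
Let $C^\pm$ be as in Definition \ref{def:barrier}. We have $\overline{M\setminus C^\pm}\subset\{\pm h>0\}\subset\Int C^\mp$, which gives the first assertion. It also shows that $B$ is the disjoint union of $A^+\setminus C^+$, $A^-\setminus C^-$ and $C^+\cap C^-$. On the last set $R>0$ by condition (2). On the first two, condition (3) applies.
\end{proof}

The \emph{negative side} of a barrier $A$ is $A$ itself if $A$ is an upper barrier, and $\overline{M\setminus A}$ if it is a lower barrier. In Lemma \ref{lem: band}, the two negative sides are nested, and $B$ is the region between them.

\begin{prop}\label{pro:fold}
Let $(g_t,h_t)$, $t\in[0,1]$, be a path of admissible pairs, and let a barrier be given at each endpoint. Then there are domains $D_0,\dots,D_p\subset M$ with the following properties.
\begin{enumerate}
\item $D_0$ and $D_p$ are the negative sides of the given barriers.
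\item Of any two consecutive domains, one lies in the interior of the other.
\item Let $B_j$ be the closed region between $\p D_{j-1}$ and $\p D_j$. Let $Z$ be obtained from $\bigsqcup_{j=1}^pB_j$ by gluing $B_j$ to $B_{j+1}$ along $\p D_j$, for each $j<p$. Then $Z$ has a smooth metric for which $Q_Z$ is coercive, and which agrees with $g_0$ near $\p D_0$ and with $g_1$ near $\p D_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Use Proposition \ref{pro:barrier}, the openness of the barrier conditions, and compactness. We obtain a partition $0=s_0<\dots<s_l=1$ and domains $A_i^\pm$ that are upper and lower barriers for all $t\in[s_{i-1},s_i]$.

On $A_i^+\cap A_i^-$ fix a smooth function $\zeta_i$ with values in $[0,1]$, equal to $1$ near $\p A_i^+$ and to $0$ near $\p A_i^-$. By Lemma \ref{lem:band} and compactness, there is $\delta>0$ such that the metric
\begin{equation}\label{eq:interp}
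\zeta_i\,g_t+(1-\zeta_i)\,g_{t'}
\end{equation}
on $A_i^+\cap A_i^-$ has a coercive form whenever $t,t'\in[s_{i-1},s_i]$ and $|t-t'|\leq\delta$.

We now list barriers $F_0,\dots,F_p$, alternately upper and lower, together with times $0=t_0\leq\dots\leq t_p=1$. The list begins and ends with the given barriers. To cross $[s_{i-1},s_i]$, we alternate between $A_i^+$ and $A_i^-$, and increase the time by at most $\delta$ at each step. To pass from one pair of barriers to the next, we take one step at the constant time $s_i$, where both pairs are valid. We leave $F_0$ and reach $F_p$ by a step at constant time as well.

Let $D_j$ be the negative side of $F_j$, so that $B_j=F_{j-1}\cap F_j$. Give $B_j$ the metric $g_{t_j}$ if $t_{j-1}=t_j$. Otherwise give it the metric \eqref{eq:interp} that equals $g_{t_{j-1}}$ near $\p F_{j-1}$ and $g_{t_j}$ near $\p F_j$. In both cases $Q_{B_j}$ is coercive.

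Near $\p F_j$, both $B_j$ and $B_{j+1}$ are isometric to a collar in $(F_j,g_{t_j})$. So, near each gluing hypersurface, $Z$ is a Riemannian double. Lemma \ref{lem:double} smooths the metric there and preserves coercivity.
\end{proof}

The manifold $Z$ comes with a bordism. Consider the stack
\begin{equation}\label{eq:stack}
V=\bigcup_{j=0}^pD_j\times[j,j+1]\subset M\times\R .
\end{equation}
Its boundary consists of the bottom $D_0\times\{0\}$, the top $D_p\times\{p+1\}$, the sheets $B_j\times\{j\}$, and the walls $\p D_j\times[j,j+1]$. After the corners are rounded, the sheets and walls together form a copy of $Z$.

\section{Proofs of the main theorems}\label{sec:proofs}

We use the surgery theorem of Gromov--Lawson and Schoen--Yau \cite{GL80b,SY79} in the following standard form; see \cite{Sto98,EF21}.

\begin{prop}\label{pro:surgery}
Let $n\geq5$, and let $V^{n+1}$ be a compact bordism, relative to the boundary, from $X_0$ to $X_1$. Let $\pi:V\to M$ be a map such that $\pi^*TM$ is stably isomorphic to $TV$ and $\pi|_{X_1}$ is $2$-connected. If $X_0$ has a metric of positive scalar curvature that is a product near the boundary, then so does $X_1$, with the same boundary metric.
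\end{prop}

We recall the reason. Spheres of dimension at most two in $V$ that are null-homotopic in $M$ have trivial normal bundle. Finitely many surgeries on such spheres make $(V,X_1)$ $2$-connected. By handle cancellation \cite{Wal71}, $X_1$ is then obtained from $X_0$ by interior surgeries of codimension at least three.

\subsection{Proof of Theorem \ref{thm:A}}\label{subs:proofA}

We saw in the introduction that i) implies ii), and clearly ii) implies iii). Assume iii). Proposition \ref{pro:jang} gives a path of admissible pairs with $h_0>0>h_1$. The whole of $M$, with $C=M$, is a lower barrier at $t=0$ and an upper barrier at $t=1$.

Apply Proposition \ref{pro:fold} to these barriers, so that $D_0=\emptyset$ and $D_p=M$. The manifold $Z$ is closed, and has a metric of positive scalar curvature by Lemma \ref{lem:conformal}. The stack \eqref{eq:stack} is a bordism from $Z$ to $M$. It has codimension zero in $M\times\R$, so the projection $\pi:V\to M$ satisfies $TV\cong\pi^*TM\oplus\R$. On the top of $V$, this projection is the identity. Proposition \ref{pro:surgery} now gives i).\qed

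\subsection{Data with a neck}\label{subs:necks}

Fix a collar $N\times[-2,2]\subset M$, with coordinate $z$, in which $U=\{z\leq0\}$. Fix a smooth non-decreasing function $\beta$ that has the sign of $z$ and equals $\pm1$ for $\pm z\geq1$.

Let $\g$ be a metric of positive scalar curvature on $N$. Choose a metric $g$ on $M$ that has the form $\g+\ell(z)^2dz^2$ on the collar, where $\ell>0$ equals a constant $L$ on $[-1,1]$. Let $h=\lambda\beta(z)$, extended by $\pm\lambda$ outside the collar. We can increase $L$ by changing $\ell$ in the interior of the collar, and this does not affect the function $R_g$. The pair $(g,h)$ is admissible as soon as
\[
\lambda>0,\qquad m\lambda^2>-\min R_g,\qquad 2\lambda\max\beta'<L\min R_\g .
\]
We then call $(g,\frac{h}{n-1}g)$ a \emph{$\g$-neck}.

Any two $\g$-necks are joined by a path in $\I$: first increase $L$, then $\lambda$, and then interpolate linearly. We define $\mathcal C(\g)$ to be the component that contains them. As $L\to\infty$, the number $\e$ of Section \ref{sec:jang} stays bounded away from zero, $K$ stays bounded, and $|\nabla\tr k|=O(1/L)$. So $\mathcal C(\g)$ contains slow $\g$-necks.

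\subsection{Proof of Theorem \ref{thm:B}}\label{subs:proofB}

Suppose first that $\g_0$ and $\g_1$ are concordant. Extend the collar to $N\times[-2,9]$. Choose a metric $g$ on $M$ that contains the concordance on $N\times[3,4]$, and has the form $\g_0+\ell^2dz^2$ on $N\times[-2,3]$ and $\g_1+\ell^2dz^2$ on $N\times[4,9]$. Let $\ell=L$ on $[-1,1]\cup[6,8]$, and set
\[
h_s=\lambda\big((1-s)\beta(z)+s\beta(z-7)\big),\qquad s\in[0,1].
\]
On the extended collar we have $R_g>0$ and $|dh_s|=O(\lambda/L)$. Outside it, $h_s=\pm\lambda$. So all the pairs $(g,h_s)$ are admissible if we choose $\lambda$ large and then $L$ large. For $s=0$ we get a $\g_0$-neck. For $s=1$ we get the pull-back of a $\g_1$-neck by a diffeomorphism isotopic to the identity. Hence $\mathcal C(\g_0)=\mathcal C(\g_1)$.

Conversely, suppose that $\mathcal C(\g_0)=\mathcal C(\g_1)$, and join a slow $\g_0$-neck to a slow $\g_1$-neck. Part ii) of Proposition \ref{pro:jang} gives a path of admissible pairs. At each endpoint, the metric is that of the neck, and the function is a positive multiple of that of the neck.

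Let $U'=U\setminus\{z>-1/2\}$. At both endpoints, $\overline{M\setminus U'}$ is a lower barrier. Indeed, we can take $C$ to be the subdomain bounded by $\{z=-1/4\}$, since the neck has $R>0$ and its cross-sections have $H=0$. Proposition \ref{pro:fold} gives a manifold $Z$ with $D_0=D_p=U'$. Its metric is a product near the boundary $(N,\g_0)\sqcup(N,\g_1)$. By Lemma \ref{lem:conformal}, $Z$ has a metric of positive scalar curvature that is a product near the boundary, with the same boundary metrics.

Now close up the stack inside $M\times\R/(p+2)\mathbb Z$ by setting
\[
V'=V\cup\big(U'\times[p+1,p+2]\big).
\]
Its boundary is the union of $Z$ and $N\times[0,1]$, glued along their common boundary. So $V'$ is a bordism between these two manifolds, relative to the boundary. As before, $TV'\cong\pi^*TM\oplus\R$.

The inclusion $U\to M$ is $2$-connected by construction. The inclusion $N\to U$ is $(n-3)$-connected, because $U$ is built from $N$ by handles of index at least $n-2$. As $n\geq5$, the restriction of $\pi$ to $N\times[0,1]$ is $2$-connected. Proposition \ref{pro:surgery} yields a concordance from $\g_0$ to $\g_1$.\qed

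\subsection{Proofs of the corollaries}\label{subs:proofcor}

In Corollary \ref{cor:spin}, $N$ is a spin manifold of dimension $4j-1\geq7$ that admits positive scalar curvature. It therefore carries infinitely many such metrics that are pairwise distinguished by the relative index of Gromov and Lawson; see \cite{Car88} and \cite[Section IV.7]{LM89}. This index is a concordance invariant, so Theorem \ref{thm:B} applies. A suspension has at most two path components, which gives the last assertion.

For Corollary \ref{cor:lambda}, recall that $M$ has a metric $g$ with $R_g=-1$ \cite{KW75}. If $n(n-1)c^2=2\Lambda+1$, then both $(g,cg)$ and $(g,-cg)$ solve the constraints. All solutions lie in $\I$, so Theorem \ref{thm:A} shows that these two cannot be joined.\qed

\appendix

\section{Doubling and conformal deformations}\label{app:double}

The first lemma is a spectral form of the doubling construction; compare \cite{GL80a,Mia02,AB02,CL19}.

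\begin{lem}\label{lem:double}
Let $Z$ be a compact manifold obtained by gluing Riemannian manifolds $B_j$ along boundary components, and suppose that $Z$ is a Riemannian double near each gluing hypersurface. If every $Q_{B_j}$ is coercive, then the metric can be smoothed near these hypersurfaces so that $Q_Z$ is coercive.
\end{lem}

\begin{proof}
Near a gluing hypersurface $\Sigma$, the metric is $dz^2+\g_{-|z|}$, where $dz^2+\g_z$, $z\leq0$, is the metric of one piece in Fermi coordinates. Replace $-|z|$ by a smooth, even, concave function $b(z)$ that agrees with it for $|z|\geq\delta$.

On the strip $\{|z|\leq\delta\}$, the metric changes by $O(\delta)$. Its new scalar curvature is $-2b''H+O(1)$, where $H$ is the mean curvature of the level set $\{z=b\}$ in the original piece. Since $-b''\geq0$ has integral $2$, the scalar curvature term on the strip is
\[
4\int_\Sigma H\phi^2+O\Big(\int_{\{|z|\leq\delta\}}|\phi||\nabla\phi|+\phi^2\Big)=4\int_\Sigma H\phi^2+O(\sqrt\delta)\|\phi\|^2_{H^1}.
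\]
The first term is the sum of the boundary terms of the two adjacent pieces. Hence
\[
Q_Z(\phi)=\sum_jQ_{B_j}(\phi)+O(\sqrt\delta)\|\phi\|^2_{H^1},
\]
which is coercive for small $\delta$.
\end{proof}

\begin{lem}\label{lem:conformal}
Let $Z^n$ be compact, with $Q_Z$ coercive. Suppose that near $\p Z$, which may be empty, the metric is a product with positive scalar curvature. Then $Z$ has a metric of positive scalar curvature that is a product near $\p Z$, with the same boundary metric.
\end{lem}

\begin{proof}
Attach half-infinite product cylinders to $\p Z$. The form of the operator $\mathcal L=-a\Delta+R$ is coercive on the resulting manifold. Choose a smooth $F>0$ that equals $R$ on the cylinders, and solve $\mathcal Lv=F-R$ in $H^1$. By elliptic estimates, $v$ and its derivatives tend to zero along the cylinders.

The function $u=1+v$ satisfies $\mathcal Lu=F$. Its negative part has compact support, and testing the equation against it shows that $u\geq0$. So $u>0$ by the maximum principle. Cutting $v$ off far out on the cylinders preserves both $u>0$ and $\mathcal Lu>0$. Multiply the metric by $u^{4/(n-2)}$, and truncate the cylinders where $u=1$.
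\end{proof}

\section{Smoothing mean-convex sets}\label{app:smooth}

We include the two approximation results used in Section \ref{sec:barriers}. The first goes back to Greene and Wu \cite{GW79,Wu87}, and the second to Gromov \cite{Gro14}.

\begin{lem}\label{lem:mollify}
Let $F$ be a locally semiconvex function on an open subset of a Riemannian manifold. Suppose that, at almost every point, the trace of $\nabla^2F$ on every $j$-plane is at least $c$. Then, on any compact subset, $F$ is a uniform limit of smooth functions that satisfy the same bound with $c-o(1)$ in place of $c$. If $|\nabla F|\leq\ell$, their gradients are bounded by $\ell+o(1)$.
\end{lem}

\begin{proof}
Let $F_\e(x)$ be the average of $F(\exp_x\e v)$ against a radial mollifier on $T_xM$. Locally, $F_\e$ is an average of functions $F\circ\Phi$, where the diffeomorphisms $\Phi$ are $O(\e)$-close to the identity in $C^2$. The tensor-valued measure $\nabla^2F+C_1g$ is positive semidefinite for some $C_1$, and its trace on $j$-planes is at least $c+jC_1$. Pulling back by $\Phi$ changes these traces by a factor $1+O(\e)$. Finally, $\nabla^2(F\circ\Phi)=\Phi^*\nabla^2F+O(\e)$. Averaging gives the claim.
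\end{proof}

\begin{lem}\label{lem:smooth}
Let $G\subset M$ be open, let the metric be smooth near $\p G$, and let $\kappa>0$. Suppose that every smooth open set that lies locally in $G$ and touches $\p G$ has $H\geq\kappa$ at the point of contact. Then every compact subset of $G$ lies in the interior of a domain $A\subset G$ with $H>0$ on $\p A$.
\end{lem}

\begin{proof}
Let $\rho=\dist(\cdot,M\setminus G)$. We work on $\{0<\rho<t_0\}$, with $t_0$ small. There $\rho$ is locally semiconcave.

Let $x$ be a point where $\rho$ is twice differentiable, put $t=\rho(x)$, and let $y\in\p G$ be a nearest point. The Hessian of $\rho$ at $x$ annihilates $\nabla\rho$. Let $\kappa_1,\dots,\kappa_{n-1}$ be the remaining eigenvalues of $-\nabla^2\rho$. Since $\rho\leq\dist(\cdot,y)$ with equality at $x$, we have $-\nabla^2\rho\geq-\nabla^2\dist(\cdot,y)$. In particular, $\kappa_i\geq-1/t-O(t)$.

For any $\e>0$, the set $\{\rho\geq t\}$ locally contains a smooth domain whose boundary passes through $x$ with second fundamental form $-\nabla^2\rho+\e$. This form is strictly greater than that of the sphere centered at $y$. By Riccati comparison, the boundary has no focal point on the segment from $x$ to $y$, endpoint included. Its parallel hypersurface at distance $t$ is therefore smooth near $y$, and touches $\p G$ from inside. So it has $H\geq\kappa$ at $y$. Using the Riccati equation again and letting $\e\to0$, we get
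\[
\sum\kappa_i\geq\kappa-O(t)\geq\kappa/2 .
\]

The function $F=\rho^{-n}$ is locally semiconvex. The eigenvalues of its Hessian at $x$ are $nt^{-n-1}$ times the numbers
\[
\kappa_1,\ \dots,\ \kappa_{n-1},\ (n+1)/t .
\]
For small $t_0$, any $n-1$ of these numbers add up to at least $\kappa/2$. Fix $0<t_1<t_0$. By Lemma \ref{lem:mollify}, on $\{t_1/2\leq\rho\leq t_1\}$ we can approximate $F$ by a smooth function whose Hessian has positive trace on every hyperplane. A regular level set of this function near $\{\rho=3t_1/4\}$ has positive mean curvature, and bounds a domain $A$ with $\{\rho\geq t_1\}\subset\Int A$ and $A\subset G$. Since $t_1$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\end{document}
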